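\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{DEF}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Hmid}{\mathcal H}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}

\title{Real loci of discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

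\begin{document}

\begin{abstract}
Let $\Delta$ be the discriminant, whose points are the singular
hypersurfaces of degree $d$ in $\PP^n$. The total $\Z/2\Z$ Betti number of
its real locus is at most that of $\Delta$, and it has been an open question
whether equality holds for $n\geq2$. We show that equality fails whenever
$n\geq 2$ and $d\geq8$, and whenever $n\geq26$ and $d\geq3$. Thus only
finitely many discriminants with $n\geq2$ and $d\geq3$ can be maximal. The
proof uses a Galois equivariant form of the $\Z/2\Z$ Atiyah--Bott lemma of
Goldin and Holm to pass to forms with symmetry. In the cohomology of the
space of such forms we find a cubic number field that is not totally real.
The case of plane quartics is among those left open.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $V_{n,d}$ be the space of forms of degree $d$ in $n+1$ variables, and let
$U_{n,d}\subset V_{n,d}$ be the set of forms that define nonsingular
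hypersurfaces in $\PP^n$. The other forms make up the cone over the
{\em discriminant} $\Delta_{n,d}\subset\PP(V_{n,d})$. Complex conjugation
$\sigma$ acts on each of these spaces, and its fixed set is the
{\em real locus}. The real locus of the discriminant separates the rigid
isotopy classes of nonsingular real hypersurfaces.

Write $\F=\Z/2\Z$, and write $b_*$ for the sum of the Betti numbers over
$\F$. For every real algebraic variety $Y$, Smith theory gives
\begin{equation}\label{eq:smith}
b_*(Y(\R))\ \leq\ b_*(Y(\C))-2\rank(1+\sigma^*),
\end{equation}
where $\sigma^*$ acts on $H^*(Y(\C);\F)$; see \cite{DK}. One calls $Y$
{\em maximal} if $b_*(Y(\R))=b_*(Y(\C))$.

Many natural varieties are maximal. Duistermaat's theorem \cite{duis} shows
this for flag manifolds and smooth projective toric varieties, and Goldin and
Holm \cite{GH} obtained it for a class of symplectic reductions.
Brugall\'e and Schaffhauser \cite{BS} and Fu \cite{Fu} proved it for several
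moduli spaces of bundles. On the other side, Hower \cite{Hower} found a
singular toric variety that is not maximal, and Kharlamov and R\u asdeaconu
\cite{KR} showed that a maximal surface need not have a maximal Hilbert
square.

Kharlamov \cite{Kh} lists the maximality of discriminants in three or more
variables as an open problem. He notes that the discriminant is maximal for
plane curves of degree at most three, and that the answer is unknown from
degree four on. The cohomology of $U_{n,d}$ has been computed rationally in a
few small cases, starting with Vassiliev \cite{Vas}, and in a stable range by
Tommasi \cite{Tom} and Aumonier \cite{Aum}. Demory \cite{Dem} has recently
studied maximality for configuration spaces of points on curves. We know of no
earlier example of a discriminant $\Delta_{n,d}$ that is not maximal. In this
article we show that almost none of them are maximal.

We begin from the main tool of \cite{GH}. Goldin and Holm study a real locus
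by replacing a torus $T$ with its subgroup $T_\R$ of elements of order at most
two. This works because of their $\F$-coefficient version of a lemma of Atiyah
and Bott \cite{AB}: the top equivariant Stiefel--Whitney class of the normal
bundle to a fixed set is not a zero divisor. We apply the lemma to $T_\R$, and
to other $2$-subgroups of the diagonal torus, acting on $U_{n,d}$. The fixed
sets are more tractable than $U_{n,d}$, because the discriminant becomes
reducible on them.

A fixed set in a maximal variety need not be maximal, so we need a stronger
obstruction. Our varieties are defined over $\Q$. Hence
$\Gamma=\mathrm{Gal}(\Qbar/\Q)$ acts on their cohomology with $\F$
coefficients, and complex conjugation is an element $\sigma\in\Gamma$.

\begin{DEF}\label{def:imaginary}
A finite dimensional representation of $\Gamma$ over $\F$ is {\em imaginary}
if $\sigma$ acts nontrivially on at least one of its composition factors.
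\end{DEF}

\begin{remark}\label{re:cubic}
Let $R$ be the set of roots of an irreducible rational cubic of negative
discriminant. Then $\Gamma$ acts on $R$ through $S_3$, and $\sigma$ is a
transposition. The vectors of sum zero in $\F^R$ form a simple module on which
$\sigma$ acts nontrivially. So $\F^R$ is imaginary.
\end{remark}

The Atiyah--Bott lemma shows that if a fixed set has imaginary cohomology,
then so does the ambient variety. Our first main theorem uses a single
reflection in the plane.

\begin{THM}\label{th:large}
Suppose $n\geq2$ and $d\geq8$. Then $\sigma$ acts nontrivially on the
cohomology of $\Delta_{n,d}$ and of $U_{n,d}$ with $\F$ coefficients. In
particular, neither variety is maximal.
\end{THM}

In lower degrees we use larger groups and more variables.

\begin{THM}\label{th:small}
The conclusion of Theorem~\ref{th:large} also holds in each of the following
cases:
\begin{enumerate}
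\item $d\in\{4,6\}$ and $n\geq8$;
\item $d\in\{3,5\}$ and $n\geq17$;
\item $d=7$ and $n\geq26$.
\end{enumerate}
Consequently $\Delta_{n,d}$ is maximal for only finitely many pairs with
$n\geq2$ and $d\geq3$.
\end{THM}

\begin{remark}
We do not settle the finitely many pairs that remain. They include plane
curves of degrees four to seven.
\end{remark}

Several other ideas in the proofs are borrowed. Treumann and Venkatesh
\cite{TV} combine Smith theory with a commuting algebra of symmetries, in
their case a Hecke algebra. Our degenerations are those of Viro \cite{Viro},
and we control them with the theorems of Gelfand, Kapranov and Zelevinsky
\cite{GKZ}. The matrix in Section~\ref{se:small} is a small instance of the
von Staudt constructions behind Mn\"ev's universality theorem \cite{Mnev}.

Section~\ref{se:galois} contains the passage to fixed sets.
Section~\ref{se:middle} gives rules for comparing the middle cohomology of
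affine varieties. We prove Theorem~\ref{th:large} in Section~\ref{se:large}
and Theorem~\ref{th:small} in Section~\ref{se:small}.
Section~\ref{se:EGs} has examples and describes what is left open.

\section{Notes on Galois actions in $\Z/2\Z$-cohomology}\label{se:galois}

In this section we reduce both theorems to statements about forms with
symmetry.

\subsection{Conventions}
Varieties and morphisms are defined over $\Q$ unless we say otherwise. We
write $H^*(Y)$ and $H^*_c(Y)$ for the \'etale cohomology of $Y_{\Qbar}$ with
coefficients in $\F$. These groups are the singular cohomology groups of
$Y(\C)$, and $\sigma\in\Gamma$ acts on them as $\sigma^*$. Tate twists are
trivial over $\F$. Thus Gysin maps, K\"unneth isomorphisms and Poincar\'e
duality are all $\Gamma$-equivariant.

A module is imaginary if its dual or one of its subquotients is imaginary. If
the middle term of an exact sequence $M'\to M\to M''$ is imaginary, then so is
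$M'$ or $M''$.

\begin{lemma}\label{le:notmaximal}
If $H^*(U_{n,d})$ is imaginary, then so is $H^*(\Delta_{n,d})$, and neither
variety is maximal.
\end{lemma}

\begin{proof}
Let $P=\PP(V_{n,d})$. The variety $U_{n,d}$ is a $\Gm$-torsor over
$P\setminus\Delta_{n,d}$. By the Gysin sequence and duality,
$H^*_c(P\setminus\Delta_{n,d})$ is imaginary. There is an exact sequence
$$
H^{*-1}(\Delta_{n,d})\to H^*_c(P\setminus\Delta_{n,d})\to H^*(P),
$$
and $\Gamma$ acts trivially on $H^*(P)$. So $H^*(\Delta_{n,d})$ is imaginary.
On an imaginary module $\sigma$ acts nontrivially, and we conclude by
\eqref{eq:smith}.
\end{proof}

\subsection{Fixed sets and the top Stiefel--Whitney class}
The first half of the next proof is the argument for the Atiyah--Bott lemma in
\cite[Section 2]{GH}.

\begin{lemma}\label{le:atiyahbott}
Let $\tau$ be an involution of a smooth variety $Y$. Every composition factor
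of $H^*(Y^\tau)$ occurs in $H^*(Y)$.
\end{lemma}

\begin{proof}
Let $H^*_\tau$ denote equivariant cohomology for the group generated by
$\tau$. It is the \'etale cohomology of the quotient stack, so it carries an
action of $\Gamma$. Let $i:Z\to Y$ be the union of the components of $Y^\tau$
of codimension $k$. Then $H^*_\tau(Z)=H^*(Z)[u]$ with $\deg u=1$.

The involution acts by $-1$ on the normal bundle of $Z$. The top equivariant
Stiefel--Whitney class of this bundle is therefore a monic polynomial in $u$
of degree $2k$, and it is not a zero divisor. Since $i^*i_*$ is multiplication
by this class, the Gysin map
$$
i_*:H^*_\tau(Z)\to H^{*+2k}_\tau(Y)
$$
is injective. Hence each $H^q(Z)$ embeds in $H^{q+2k}_\tau(Y)$ as a
$\Gamma$-module.

Now consider the spectral sequence
$H^p(\Z/2\Z,H^q(Y))\Rightarrow H^{p+q}_\tau(Y)$. It is $\Gamma$-equivariant,
because $\tau$ is defined over $\Q$. Each of its terms is a subquotient of
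some $H^q(Y)$. The lemma follows.
\end{proof}

By a {\em diagonal $2$-group} we mean a finite $2$-subgroup $A$ of the
diagonal torus in $GL_{n+1}(\C)$. The fixed space $V_{n,d}^A$ is spanned by
monomials, so $U_{n,d}^A$ is defined over $\Q$.

\begin{cor}\label{co:fixed}
If $A$ is a diagonal $2$-group, every composition factor of $H^*(U^A_{n,d})$
occurs in $H^*(U_{n,d})$.
\end{cor}

\begin{proof}
Choose subgroups $1=A_0\subset\dots\subset A_r=A$, each of index two in the
next. The group $A_{i+1}/A_i$ acts on $V^{A_i}_{n,d}$ by changing the signs of
some monomials. Apply Lemma~\ref{le:atiyahbott} to each of these involutions.
\end{proof}

\subsection{Adding variables}
A {\em reflection} is the map that changes the sign of one variable.

\begin{lemma}\label{le:adding}
Let $d\geq3$, and let $A$ be a diagonal $2$-group that contains a reflection.
Every composition factor of $H^*(U^A_{n,d})$ occurs in $H^*(U_{n',d})$ for all
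$n'\geq n$.
\end{lemma}

\begin{proof}
Suppose $A$ contains $x\mapsto-x$, and let $y$ be a new variable. We construct
a diagonal $2$-group $A'$ in $n+2$ variables that contains $y\mapsto -y$, such
that $U^A_{n,d}$ is a retract of $U^{A'}_{n+1,d}$. Induction and
Corollary~\ref{co:fixed} then finish the proof.

If $d$ is even, let $A'=A\times\{\pm1\}$, and send $F$ to $F'=F+y^d$. If $d$
is odd, let $A'$ consist of the pairs $(a,\lambda)$ that fix $xy^{d-1}$, where
$a\in A$ and $\lambda$ is a root of unity of $2$-power order. Send $F$ to
$F'=F+xy^{d-1}$. In both cases $A'$ maps onto $A$, and $F'$ is $A'$-invariant.

The form $F'$ is nonsingular. This is clear for even $d$. For odd $d$, a
critical point satisfies $xy^{d-2}=0$ and $\partial_xF+y^{d-1}=0$. If $x=0$,
then $\partial_xF=0$ because $F$ is even in $x$. So $y=0$ in any case, and the
point is critical for $F$. It is therefore the origin.

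Conversely, a form in $U^{A'}_{n+1,d}$ is even in $y$, so its restriction to
$y=0$ is nonsingular. This restriction is the retraction.
\end{proof}

\section{Middle cohomology of affine varieties}\label{se:middle}

For a variety $Y$ of pure dimension $N$, put $\Hmid(Y)=H^N_c(Y)$. We write
$Y'\preceq Y$ if every composition factor of $\Hmid(Y')$ occurs in $\Hmid(Y)$.
This relation is transitive.

We use Artin's vanishing theorem \cite[4.1]{BBD}: if $K$ is a perverse sheaf
on an affine variety $Y$, then $H^i_c(Y,K)=0$ for $i<0$. In particular, for
$Y$ smooth and affine, $H^i_c(Y)=0$ when $i<N$ and $H^i(Y)=0$ when $i>N$. For
such $Y$ the module $\Hmid(Y)$ is dual to $H^N(Y)$, and
$\Hmid(Y\times Y')=\Hmid(Y)\otimes\Hmid(Y')$ if $Y'$ is also smooth and
affine. Since $\Hmid(\Gm)=\Hmid(GL_2)=\F$, factors $\Gm$ and $GL_2$ do not
change $\Hmid$.

\subsection{Divisors and degenerations}

\begin{lemma}\label{le:tube}
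Let $D$ be a hypersurface in a smooth affine variety $Y$ of dimension $N$.
\begin{enumerate}
\item We have $D\preceq Y\setminus D$.
\item Let $Z\subset D$ be smooth and closed, of codimension $k$ in $Y$.
Suppose that near each point of $Z(\C)$ the triple $(Y,D,Z)$ is analytically
isomorphic to $\C^{N-k}\times(\C^k,D_0,0)$, where $D_0$ is a weighted
homogeneous hypersurface with $H^k(\C^k\setminus D_0)\cong\F$. Then
$Z\preceq Y\setminus D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the exact sequence
$$
0=H^{N-1}_c(Y)\to H^{N-1}_c(D)\to H^N_c(Y\setminus D).
$$

For (2), let $j:Y\setminus D\to Y$ and $i:Z\to Y$ be the inclusions. Since $j$
is affine, $K=j_!\F[N]$ is perverse. By the local description, the cohomology
sheaf of $i^!K$ in degree $q$ is locally constant with stalk
$H^{q+N}_c(\C^k\setminus D_0)$. It vanishes for $q<k-N$ and has rank one for
$q=k-N$. A local system of rank one over $\F$ is constant, so
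${}^pH^0i^!K=\F_Z[N-k]$.

The map $i_*{}^pH^0i^!K\to K$ is a monomorphism of perverse sheaves
\cite[1.4]{BBD}. Its cokernel has no compactly supported cohomology in degree
$-1$. Hence $H^{N-k}_c(Z)\to H^N_c(Y\setminus D)$ is injective.
\end{proof}

\begin{remark}\label{re:models}
We need two local models in part (2). One is the union of the coordinate
hyperplanes. The other is the {\em swallowtail}, the discriminant in the space
$\C^3$ of polynomials $t^4+\lambda_2t^2+\lambda_1t+\lambda_0$. Its complement
classifies the braid group on four strands, and has $H^3\cong\F$ by Fuks
\cite{Fuks}. Products of these models also satisfy the hypothesis.
\end{remark}

Give integer weights to the coordinates of an affine space. The {\em initial
form} $\ini E$ of a nonzero polynomial $E$ is the sum of its terms of lowest
weight. It is multiplicative in $E$.

\begin{lemma}\label{le:degenerate}
\ 
\begin{enumerate}
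\item For any weights, $\{\ini E\neq0\}\preceq\{E\neq0\}$.
\item If $P$ is a torsor under $\Gm$ or $\Z/2\Z$ over a smooth affine variety
$Y$, then $P\preceq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $w$ be the weights and $\nu$ the weight of $\ini E$. The
polynomial $\epsilon^{-\nu}E(\epsilon^wa)$ in the variables $(\epsilon,a)$ is
nonzero on a smooth affine variety. In this variety the hypersurface
$\epsilon=0$ is $\{\ini E\ne0\}$, and its complement is isomorphic to
$\Gm\times\{E\neq0\}$. Apply Lemma~\ref{le:tube}(1).

For (2), let $N=\dim Y$. In the two cases we have exact sequences
$$
0=H^{N+1}(Y)\to H^{N+1}(P)\to H^N(Y),\qquad H^N(Y)\to H^N(P)\to H^N(Y).
$$
Now dualize.
\end{proof}

\subsection{Nondegenerate Laurent polynomials}
Let $S\subset\Z^r$ be finite, and consider Laurent polynomials
$f=\sum_{s\in S}a_sx^s$. Each face of $\conv S$, including $\conv S$ itself
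and its vertices, determines a truncation of $f$. Let $N(S)$ be the set of $f$
for which no truncation has a singular zero in the torus $(\C^*)^r$. We use
two results from \cite[Chapter 10, Theorems 1.2 and 1.12]{GKZ}.

\begin{itemize}
\item[(G1)] The complement of $N(S)$ is the zero set of the {\em principal
determinant} $E_S$, a polynomial over $\Q$ in the $a_s$. Its irreducible
factors are the discriminants of the faces. The discriminant of a face is the
equation of the closure of the set of $f$ whose truncation has a singular zero
in the torus; it is omitted if that closure is not a hypersurface. If $S$ is
the set of lattice points of a polygon with smooth toric surface, each factor
occurs once.
\item[(G2)] Give $a_s$ the weight $w(s)$. For each lower facet of the convex
hull of the points $(s,w(s))$, let $S_i$ be the set of $s$ that lift to that
facet. We call the $S_i$ the {\em cells}. Then $\ini E_S$ is a nonzero
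constant times $\prod_iE_{S_i}^{e_i}$. Here $e_i$ is the index of the affine
lattice spanned by $S_i$ in the one spanned by $S$.
\end{itemize}

\begin{lemma}\label{le:monotone}
If $S'\subset S$ is nonempty and $S\cap\conv S'=S'$, then
$N(S')\preceq N(S)$.
\end{lemma}

\begin{proof}
If $S'\neq S$, some vertex $s$ of $\conv S$ is not in $S'$. By induction it is
enough to treat the case $S'=S\setminus\{s\}$.

Give $a_s$ weight one and the other coefficients weight zero. The cells are
$S'$, if it has full dimension, and at least one pyramid with apex $s$ over a
face of $S'$. When $a_s\neq0$, the truncation to a face of such a pyramid that
contains $s$ has no singular zero in the torus. By (G1) and (G2), therefore,
$\{\ini E_S\neq0\}=\Gm\times N(S')$. Apply Lemma~\ref{le:degenerate}(1).
\end{proof}

\section{Proving non-maximality in large degree
(Theorem~\ref{th:large})}\label{se:large}

We first find one polygon $P$ for which $\Hmid(N(P))$ is imaginary. We then
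degenerate the space of plane curves with a reflection symmetry to $N(P)$.

\subsection{A polygon with eight lattice points}
Let
$$
P=\{(1,2)\}\cup\{(2,1),(3,1),(4,1),(5,1)\}\cup\{(2,0),(3,0),(4,0)\}.
$$
This is the set of lattice points of the quadrilateral with vertices $(1,2)$,
$(2,0)$, $(4,0)$ and $(5,1)$.

\begin{prop}\label{pr:polygon}
The module $\Hmid(N(P))$ is imaginary.
\end{prop}

\begin{proof}
A polynomial supported on $P$ has the form
$$
f=t\left(aX^2+t\,b(t)X+t\,c(t)\right),\qquad
b=\sum_{i=0}^3b_it^i,\quad c=\sum_{i=0}^2c_it^i.
$$
Put $g=tb^2-4ac$. Let $Y\subset\A^8$ be the set where the vertex coefficients
$a,b_3,c_0,c_2$ are nonzero. On $Y$ the polynomial $g$ has degree seven, and
$g(0)\neq0$.

Only the bottom edge has more than two lattice points, and it contributes the
condition $\disc c\neq0$. Under this condition, completing the square in $X$
shows that $f$ has a singular zero in the torus exactly when $g$ has a multiple
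root. (The corresponding value of $X$ is nonzero, since a common root of $b$,
$g$ and $g'$ would be a double root of $c$.) Thus
$$
N(P)=Y\setminus D,\qquad D=\{\disc c\cdot\disc g=0\}.
$$

Let $\alpha$ be a root of
\begin{equation}\label{eq:cubic}
\alpha^3+8\alpha^2+16\alpha+10=0.
\end{equation}
This cubic is Eisenstein at $2$ and has discriminant $-140$. Put
$\beta=-4-2\alpha$ and
$$
p(s)=(s-1)^4(s-\alpha)^2(s-\beta).
$$
The roots of $p$ have sum zero. The sum of their cubes is
$4+2\alpha^3+\beta^3$, which is $-6$ times the left side of \eqref{eq:cubic}.
By Newton's identities, $p$ has no terms in $s^6$ or $s^4$. So we may write
\begin{equation}\label{eq:split}
p(s)=s\,b(s^2)+r(s^2),\qquad \deg b=3,\quad\deg r\leq1.
\end{equation}

Since $\alpha$ is irrational, the numbers $1,\alpha^2,\beta^2$ are distinct
and nonzero. In particular $r(0)=p(0)\neq0$. Also $\deg r=1$. Otherwise $p'$
would be an even polynomial of degree six with triple roots at $\pm1$ and
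roots at $\pm\alpha$.

Taking $a=1/4$ and $c=r^2$, we obtain a point of $Y(\Qbar)$. At this point
\begin{equation}\label{eq:norm}
g(s^2)=-p(s)p(-s),
\end{equation}
so $g=(t-1)^4(t-\alpha^2)^2(t-\beta^2)$.

The torus $\Gm^3$ acts on $Y$ by rescaling $f$, $t$ and $X$, and it preserves
$D$. Let $Z_\alpha$ be the orbit of our point. The exponents of $a$, $b_3$ and
$c_0$ are affinely independent, so $Z_\alpha$ is closed in $Y$ and is a torus
of dimension three. On $Z_\alpha$ the ratio of the double root of $g$ to its
quadruple root is $\alpha^2$. No two roots of \eqref{eq:cubic} sum to zero,
since the third would then be rational. The three orbits $Z_\alpha$ are
therefore disjoint. Their union $Z$ is defined over $\Q$, and $\Hmid(Z)$ is
the permutation module on the roots of \eqref{eq:cubic}. It is imaginary by
Remark~\ref{re:cubic}.

It remains to describe $D$ along $Z$. Near our point, $g$ factors as a nonzero
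constant times a monic quartic close to $(t-1)^4$, a monic quadratic close to
$(t-\alpha^2)^2$, and a linear factor. Translate the quartic to remove its
cubic term. Its three remaining coefficients, the discriminant of the
quadratic, and $\disc c$ define an analytic map $\phi$ to $\C^5$. Locally $D$
is the preimage under $\phi$ of the union $D_0$ of a swallowtail in the first
three coordinates and the last two coordinate hyperplanes.

We claim that $\phi$ is a submersion at our point. The differential of its
first four components is, up to an isomorphism, the class of the variation
$\delta g$ in
$$
\C[t]\big/\big((t-1)^3(t-\alpha^2)\big).
$$
Vary $p$ by an arbitrary polynomial $\delta p$ of degree at most three. The
form \eqref{eq:split} is preserved, so this gives a variation of $b$ and of
$c=r^2$ along which $\disc c$ stays zero. By \eqref{eq:norm},
$$
\delta g(s^2)\equiv-p(-s)\,\delta p(s)\pmod{(s-1)^3(s-\alpha)}.
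$$
Now $p(-s)$ is nonzero at $1$ and at $\alpha$, and $s^2$ is a local coordinate
at both points. Hence every class of $\delta g$ occurs. Finally, $\disc c$ has
nonzero differential because $c_2\neq0$. This proves the claim.

The fiber $\phi^{-1}(0)$ is thus smooth of dimension three, so it agrees
locally with $Z_\alpha$. By the torus action the same description holds all
along $Z$. Lemma~\ref{le:tube}(2) and Remark~\ref{re:models} give
$Z\preceq N(P)$.
\end{proof}

\subsection{Plane curves with a reflection}
Fix $d\geq8$ and put $m=\lfloor d/2\rfloor$, so that $m\geq4$. Let
$W\subset U_{2,d}$ be the fixed set of $x\mapsto-x$. Its points are the
nonsingular forms
$$
F=\sum_{j=0}^m x^{2j}F_j(y,z),\qquad\deg F_j=d-2j.
$$
The group $GL_2$ acts on $W$ through the variables $y,z$.

We identify $F$ with $f(t,X)=\sum_jX^jF_j(1,t)=\sum a_{i,j}t^iX^j$. This
polynomial is supported on
$$
S=\{(i,j)\in\Z^2: i\geq0,\ j\geq0,\ i+2j\leq d\}.
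$$
We call the lines $i=0$ and $i+2j=d$ the {\em sides}. The coefficients on one
side are the values $F_j(1,0)$, and those on the other are the values
$F_j(0,1)$. An irreducible polynomial in the coefficients on one side is never
semi-invariant under $GL_2$, with one exception: the constant $F_m$ when $d$
is even.

Let $W'$ be the set of $(F_0,\dots,F_m)$ such that
\begin{equation}\label{eq:conditions}
\begin{split}
&F_0,\ F_1^2-4F_0F_2,\ F_2,\ \dots,\ F_m\ \text{ are nonzero and squarefree,}\\
&\text{and }F_j,F_{j+1}\text{ are coprime for }2\leq j<m.
\end{split}
\end{equation}

\begin{lemma}\label{le:rows}
We have $W'\preceq W$.
\end{lemma}

\begin{proof}
Write $E_S=E'E''$. Here $E'$ collects, with their multiplicities, the
discriminants of the whole polygon, of the bottom edge, and of the top vertex
if $d$ is even. Each factor of $E''$ involves only the coefficients on one
side, and none is semi-invariant.

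We first check that $W=\{E'\neq0\}$. If a factor of $E'$ vanishes, then $F$ is
singular. For a general such $F$ the singular point lies in the torus, on the
line $x=0$, or at $(1:0:0)$, respectively.

If $f\in N(S)$, then $F$ is nonsingular. Indeed, $(t,X)=(z/y,x^2/y^2)$ are
\'etale coordinates on the torus. The edge conditions handle the coordinate
lines away from the three coordinate points, and the vertex conditions handle
those points.

So the complement of $W$ is a hypersurface lying between $\{E'=0\}$ and
$\{E_S=0\}$. Its components are $GL_2$-invariant, since $GL_2$ is connected.
Hence it equals $\{E'=0\}$, and $E'$ is semi-invariant.

Give $F_j$ the weight $\max(0,j-2)^2$. These weights commute with $GL_2$, so
$\ini E'$ is semi-invariant. It is divisible by $F_m$ if $d$ is even. The
factors of $\ini E''$ still involve only one side each. Therefore the
irreducible factors of $\ini E'$ are exactly the semi-invariant irreducible
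factors of $\ini E_S$.

We list these by (G1) and (G2). The cells are the strip with rows $0,1,2$ and
the strips with rows $j,j+1$ for $2\leq j<m$. Their horizontal faces give the
conditions that $F_0,F_2,\dots,F_m$ be nonzero and squarefree. A strip with
two rows gives the resultant $\Res(F_j,F_{j+1})$. The strip with three rows
gives $\disc(F_1^2-4F_0F_2)$, because the curve $F_2X^2+F_1X+F_0=0$ in its
ruled surface is smooth exactly when $F_1^2-4F_0F_2$ is squarefree. All other
faces lie in the sides or have no discriminant. So $\{\ini E'\neq0\}=W'$, and
Lemma~\ref{le:degenerate}(1) applies.
\end{proof}

For $2\leq j\leq m-2$, let $Y_j$ be the set of $(F_0,\dots,F_j)$ that satisfy
those conditions in \eqref{eq:conditions} which involve only these forms, and
also
$$
F_j(1,0)\,F_j(0,1)\neq0.
$$

\begin{lemma}\label{le:frame}
We have $Y_2\preceq Y_3\preceq\dots\preceq Y_{m-2}\preceq W'$.
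\end{lemma}

\begin{proof}
We start with the last relation, where the top two forms are used to remove
the action of $GL_2$.

Suppose $d$ is even. Then $F_m$ is a constant and $F_{m-1}$ is quadratic. Let
$W_1\subset W'$ be given by $F_{m-1}=yz$, so that $W_1=\Gm\times Y_{m-2}$. The
action map $GL_2\times W_1\to W'$ is a torsor under the stabilizer of $yz$,
which is an extension of $\Z/2\Z$ by $\Gm$. Two applications of
Lemma~\ref{le:degenerate}(2) give $Y_{m-2}\preceq W'$.

Suppose $d$ is odd. Then $F_m$ is linear and $F_{m-1}$ is cubic. Let
$W_1\subset W'$ be given by
$$
F_m=y,\qquad F_{m-1}=\kappa z^3+\lambda y^2z+\mu y^3.
$$
These two forms are coprime when $\kappa\neq0$. The action map
$GL_2\times W_1\to W'$ is a torsor under the group $\Gm$ that rescales $z$. So
$W_1\preceq W'$.

Drop the condition that $F_{m-1}$ be squarefree. This enlarges $W_1$ to a
smooth affine variety by adding a hypersurface $D$, and $D\preceq W_1$ by
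Lemma~\ref{le:tube}(1). The parametrization
$F_{m-1}=\kappa(z-vy)^2(z+2vy)$ defines a finite bijective morphism
$\widetilde D\to D$, which induces an isomorphism on cohomology.

Substitute $z+vy$ for $z$ in all the forms. Then $F_{m-1}$ becomes
$\kappa z^2(z+3vy)$, and $\widetilde D$ is defined by
$$
\kappa\,F_{m-2}(1,0)\,F_{m-2}(1,-3v)\neq0
$$
together with the conditions \eqref{eq:conditions} on $F_0,\dots,F_{m-2}$.
Give $v$ the weight $-1$ and all other coordinates the weight $0$. The initial
form of $F_{m-2}(1,-3v)$ is $(-3v)^5F_{m-2}(0,1)$. By
Lemma~\ref{le:degenerate}(1), $\Gm^2\times Y_{m-2}\preceq\widetilde D$. Again
$Y_{m-2}\preceq W'$.

Now let $3\leq j\leq m-2$, and let $e=d-2j\geq4$. The conditions on $F_j$ in
$Y_j$ are
$$
a_{0,j}\,a_{e,j}\,\disc F_j\cdot\Res(F_j,F_{j-1})\neq0.
$$
Give $a_{i,j}$ the weight $(i-1)^2$, and give the other forms weight zero. The
weights are strictly convex in $i$, so
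$\ini\disc F_j=\pm(a_{1,j}\cdots a_{e-1,j})^2$. The initial form of the
resultant is
$$
\Res(a_{1,j}y^{e-1}z,\,F_{j-1})
=\pm a_{1,j}^{e+2}\,F_{j-1}(1,0)\,F_{j-1}(0,1)^{e-1}.
$$
Lemma~\ref{le:degenerate}(1) gives $\Gm^{e+1}\times Y_{j-1}\preceq Y_j$.
\end{proof}

Let $Q=\{(i,j)\in S:j\leq2\}$, and let $Q'\subset Q$ be obtained by deleting
the points on the two sides. Thus
$$
Q'=\{(i,j)\in\Z^2: 0\leq j\leq2,\ 1\leq i\leq d-1-2j\}.
$$

\begin{lemma}\label{le:sides}
We have $N(Q')\preceq Y_2$.
\end{lemma}

\begin{proof}
For $i=0,1$ define quadratic polynomials
$$
q_i=\sum_{j=0}^2a_{i,j}X^j,\qquad q_i'=\sum_{j=0}^2a_{d-2j-i,\,j}X^j.
$$
The trapezoid $Q$ has a smooth toric surface. By (G1), $Y_2$ is the set where
the polynomial
$$
E=E_Q\big/\left(a_{0,0}\,a_{d,0}\disc q_0\,\disc q_0'\right)
$$
is nonzero.

Give weight one to the coefficients of $q_0$ and $q_0'$, and weight zero to
the rest. The cells are $Q'$, the rectangle $L=\{0,1\}\times\{0,1,2\}$, and a
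lattice equivalent copy of $L$ along the other side. All indices in (G2) equal
one. By (G1), up to a constant,
$$
E_L=a_{0,0}\,a_{0,2}\,a_{1,0}\,a_{1,2}\,\disc q_0\,\disc q_1\,\Res(q_0,q_1),
$$
and likewise on the other side. The factors $a_{1,0}$, $a_{1,2}$ and
$\disc q_1$ also divide $E_{Q'}$. It follows that $\ini E$ has the same zeros
as
$$
E_{Q'}\cdot a_{0,2}\Res(q_0,q_1)\cdot a_{d-4,2}\Res(q_0',q_1').
$$

Over $N(Q')$, the quadratic $q_1$ has two distinct finite roots. So
$a_{0,2}\Res(q_0,q_1)$ is locally a unit times a product of three independent
linear forms in $q_0$, namely its leading coefficient and its values at those
roots. The same holds for $q_0'$. Thus $\{\ini E\neq0\}$ is the complement in
$N(Q')\times\A^6$ of a divisor with six normally crossing branches along
$N(Q')\times\{0\}$. Apply Lemmas~\ref{le:tube}(2) and \ref{le:degenerate}(1).
\end{proof}

\subsection{The proof of non-maximality}

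\begin{proof}[Proof of Theorem~\ref{th:large}]
Since $d\geq8$, we have $P\subset Q'$. Lemmas~\ref{le:monotone},
\ref{le:sides}, \ref{le:frame} and \ref{le:rows} give
$$
N(P)\preceq N(Q')\preceq Y_2\preceq W'\preceq W.
$$
By Proposition~\ref{pr:polygon} and duality, $H^*(W)$ is imaginary. The
variety $W$ is the fixed set of a reflection. So Lemma~\ref{le:adding} shows
that $H^*(U_{n,d})$ is imaginary for every $n\geq2$. We conclude by
Lemma~\ref{le:notmaximal}.
\end{proof}

\section{The degrees below eight (Theorem~\ref{th:small})}\label{se:small}

In low degree the polygon $P$ is replaced by a space of matrices.

\subsection{Principal minors}
Let $R$ be the set of roots of $\xi^3-\xi+1$. This cubic is irreducible and
has discriminant $-23$, so $\F^R$ is imaginary.

\begin{prop}\label{pr:minors}
Let $Y$ be the variety of all $9\times9$ matrices, or of all symmetric
$9\times9$ matrices, whose principal minors are nonzero. Let $r=\dim Y$. There
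is a surjection of $\Gamma$-modules $H^r(Y)\to\F^R$. It vanishes on every
class that restricts to zero on a nonempty Zariski open subset of $Y_{\Qbar}$.
\end{prop}

\begin{proof}
Let $Y'$ be a smooth hypersurface in a smooth affine variety $\overline Y$ of
dimension $N$. The residue map
$$
H^N(\overline Y\setminus Y')\to H^{N-1}(Y')
$$
is surjective, because $H^{N+1}(\overline Y)=0$. It commutes with restriction
to open subsets of $\overline Y$. So if a class vanishes on a dense open set,
then so does its residue. We say that we {\em pass} from
$\overline Y\setminus Y'$ to $Y'$. It suffices to get from $Y$ to the finite
scheme $R$ by a sequence of such steps.

Most steps have the following form. Let $E$ be a polynomial on an affine
space, and write $E=\ell^kE^*$, where $\ell$ has degree one, $k>0$, and
$\ell\nmid E^*$. Then we pass from $\{E\neq0\}$ to the subset of the
hyperplane $\ell=0$ where $E^*\neq0$. Any factor of $E$ that does not vanish
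identically on the hyperplane restricts to a factor of the new polynomial.

Begin with the product $E$ of the principal minors of a matrix $C$. Set the
diagonal entries to zero one at a time. The $2\times2$ principal minors have
now become $-c_{ij}c_{ji}$, so every remaining entry is a factor.

Split the nine indices into sets $I_0$ and $J_0$ of sizes four and five. Set
the entries in the blocks $I_0\times I_0$ and $J_0\times J_0$ to zero. For
$I\subset I_0$ and $J\subset J_0$ of equal size, the principal minor on
$I\cup J$ has become $\pm\det C_{IJ}\det C_{JI}$. In the nonsymmetric case,
set the entries of the block $J_0\times I_0$ to zero as well.

We arrive at a polynomial $E'$ on the space of $4\times5$ matrices that is
divisible by all minors. The original $E$ is semi-invariant under rescaling
the $i$th row and column together, and we have used only coordinate
hyperplanes. So $E'$ is homogeneous in each row and in each column. Hence
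$\{E'\neq0\}$ is the product of $\Gm^8$ with its subset where the first row
and column consist of ones. We pass to this subset in eight steps, using
$\Gm=\A^1\setminus\{0\}$.

Number the rows and columns from zero. For $i,j,k\geq1$, the functions
$$
c_{ij},\qquad c_{ij}-1,\qquad c_{ij}-c_{ik}\ (j\ne k),\qquad
c_{ij}-c_{kj}\ (i\neq k)
$$
are now minors, up to sign. Eleven independent equations of these kinds cut
out the line of matrices
$$
\begin{pmatrix}
1&1&1&1&1\\
1&\xi&1&0&\xi\\
1&1&\xi&1&\xi\\
1&1&0&\xi&\xi
\end{pmatrix}.
$$
Six of them fix the constant entries. The others are $c_{ii}=c_{i4}$ for
$i=1,2,3$, and $c_{14}=c_{24}=c_{34}$. We pass to each of these hyperplanes in
turn, and reach an open subset of the line.

The minor with rows and columns $1,2,3$ restricts to $\xi^3-\xi+1$ on this
line. So the open subset omits the three points of $R$. In the last step we
pass to those points.
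\end{proof}

\subsection{Three choices of group}
Let $S_e\subset\Z^9$ be the set of exponents of the monomials of degree $e$ in
nine variables. A form $G$ lies in $N(S_e)$ exactly when the equations
$x_i\partial_iG=0$ have no nonzero solution.

In particular, $N(S_2)$ is the variety of symmetric matrices in
Proposition~\ref{pr:minors}, so $\Hmid(N(S_2))$ is imaginary. For $e\geq2$ the
set $S_e$ contains a translate of $S_2$. Lemma~\ref{le:monotone} now shows
that
\begin{equation}\label{eq:Se}
H^*(N(S_e))\ \text{ is imaginary for every }e\geq2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:small}]
In each case we take the smallest stated value of $n$. We find a diagonal
$2$-group $A$ that contains a reflection and for which $H^*(U^A_{n,d})$ is
imaginary. Lemmas~\ref{le:adding} and \ref{le:notmaximal} then give the
result.

(1) Let $d=2e$, and let $A=T_\R=\{\pm1\}^9$. The invariant forms are
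$G(x_1^2,\dots,x_9^2)$, where $G$ has degree $e$. Such a form is nonsingular
exactly when $G\in N(S_e)$. So $U^A_{8,d}=N(S_e)$, and \eqref{eq:Se} applies.

(2) Use variables $x_i,z_i$ for $1\leq i\leq 9$. Let $A$ multiply each $x_i$
independently by a $(d-1)$st root of unity. This is a $2$-group, because $d$
is $3$ or $5$. The invariant forms are
$$
F=G(z)+\sum_ix_i^{d-1}\ell_i(z),
$$
with each $\ell_i$ linear. If the $\ell_i$ are dependent, then $F$ is singular
at a point with $z=0$. Otherwise a unique element of $GL_9$ makes $\ell_i=z_i$
for all $i$. The critical points are then the solutions of
$$
x_iz_i=0,\qquad\partial_iG(z)+x_i^{d-1}=0.
$$
A nonzero solution exists exactly when the equations $z_i\partial_iG=0$ have a
nonzero solution. Hence $U^A_{17,d}\cong GL_9\times N(S_d)$, and
\eqref{eq:Se} applies again.

(3) Use variables $x_i,z_i,w_i$ for $1\leq i\leq9$. Let $A\cong(\Z/4\Z)^9$,
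where the $i$th generator multiplies $x_i$ by $\sqrt{-1}$ and $z_i$ by $-1$.
Its square is a reflection. The set $U^A_{26,7}$ is nonempty, since it
contains $\sum_i(w_i^7+w_iz_i^6+z_ix_i^6)$.

Let $F$ be an invariant form, and restrict its partial derivatives to the
subspace $z=w=0$. An invariant monomial in the $x_i$ alone has degree
divisible by four. So the derivatives with respect to the $x_i$ and the $w_i$
vanish there. The remaining derivatives are
$$
\partial F/\partial z_i=x_i^2\sum_jc_{ij}x_j^4.
$$
The map $\pi:F\mapsto(c_{ij})$ is a linear surjection onto the space of
$9\times9$ matrices.

Suppose the principal minor on a set $I$ vanishes. Choose $x\neq0$ supported
on $I$ such that $(x_j^4)_{j\in I}$ lies in the kernel of that submatrix. Then
$F$ is singular at $(x,0,0)$. Hence $\pi$ maps $U^A_{26,7}$ into the variety
$Y$ of all matrices with nonzero principal minors.

Choose an affine linear section of $\pi$ over $\Qbar$ through a point of
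$U^A_{26,7}$. It maps a nonempty open subset of $Y$ into $U^A_{26,7}$. Any
class in the kernel of $\pi^*:H^r(Y)\to H^r(U^A_{26,7})$ vanishes on that open
subset. By Proposition~\ref{pr:minors}, $\F^R$ is therefore a quotient of the
image of $\pi^*$. So $H^*(U^A_{26,7})$ is imaginary.

The last assertion of the theorem follows from these three cases and
Theorem~\ref{th:large}.
\end{proof}

\section{Examples}\label{se:EGs}

\subsection{Two curves with an involution}
The multiplicative group $\Gm$ is maximal. The involution $x\mapsto-1/x$ has
fixed points $\pm\sqrt{-1}$, so its fixed set is not maximal. This is
consistent with Lemma~\ref{le:atiyahbott}, because the permutation module on
two points has only trivial composition factors. It shows why we needed cubic
fields, and not just non-real points.

Now take the affine curve $y^2=\xi^3-\xi+1$ with the involution $y\mapsto-y$.
The fixed set is $R$, so Lemma~\ref{le:atiyahbott} implies that the curve is
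not maximal. Indeed, its complex points form a punctured torus, with $b_*=3$.
Its real locus is homeomorphic to a line, with $b_*=1$.

\subsection{Plane octics}
The first case of Theorem~\ref{th:large} is $n=2$ and $d=8$. Here
$\Delta_{2,8}$ is a hypersurface of degree $147$ in $\PP^{44}$, and
$$
W=\{F_0+x^2F_1+x^4F_2+x^6F_3+x^8F_4\ \text{ nonsingular}\}
$$
has dimension $25$. The proof shows that the two-dimensional simple module
attached to the cubic \eqref{eq:cubic} occurs in $H^{25}(W)$. It therefore
occurs in $H^*(U_{2,8})$ and in $H^*(\Delta_{2,8})$. By \eqref{eq:smith},
$$
b_*(\Delta_{2,8}(\R))\leq b_*(\Delta_{2,8}(\C))-2.
$$
The argument does not compute either Betti sum.

\subsection{The remaining cases}
Our two theorems cover all pairs with $n\geq2$ and $d\geq3$ except for $66$,
all with $d\leq7$ and $n\leq25$. One of these is the case of plane cubics,
where the discriminant is maximal \cite{Kh}. For plane curves of degree less
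than eight, the polygon $P$ does not fit in $Q'$, and our argument gives no
information. In particular, we do not know whether the discriminant of plane
quartics is maximal.

\end{document}
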